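```latex
\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypR}{Hypothesis R}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\bc}{{\bm{c}}}
\newcommand{\bx}{{\bm{x}}}
\newcommand{\by}{{\bm{y}}}
\newcommand{\bz}{{\bm{z}}}
\newcommand{\bu}{{\bm{u}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\cub}{\operatorname{cub}}
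\newcommand{\rad}{\operatorname{rad}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{A prime and three cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The circle method shows that every large integer is the sum of a prime and four positive cubes.
For three cubes the usual argument fails, even if one grants square-root cancellation.
We prove that three positive cubes suffice, conditionally on hypotheses about hyperplane sections of the Fermat cubic fourfold, chiefly GRH and the Ratios Conjectures.
Under the same hypotheses, $x^3+y^3+z^3+\ell$ takes infinitely many prime values for each $\ell\ne 0$.
The proof shows that sums of three positive cubes nearly fill certain progressions on which the singular series is large.
For this we establish a power-saving Hooley--Manin asymptotic with a growing congruence condition.
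\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F_0(\by)=y_1^3+y_2^3+y_3^3$, and consider the equation
\begin{equation}\label{eq:main}
N=p+F_0(\by),\qquad p\text{ prime},\quad \by\in\ZZ_{\ge1}^3.
\end{equation}
Questions about a prime and a few powers go back to Hardy and Littlewood \cite{HL}.
Their problem of a prime and two squares was solved under GRH by Hooley \cite{Ho57}, and then unconditionally by Linnik \cite{Li}.
For cubes, one expects a prime and two cubes to represent every large $N$.
The following is the best result we know of; see the accounts in \cite{BW,AP}.

\begin{theorem*}[Known]
Every large integer is the sum of a prime and four positive cubes.
\end{theorem*}

The obstacle to \eqref{eq:main} is structural.
One expects about $N$ solutions, counted with weight $\log p$.
On the minor arcs, the generating function of the primes has $L^2$-norm of order $(N\log N)^{1/2}$.
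That of $F_0$ is expected to have $L^2$-norm of order $N^{1/2}$, because of diagonal solutions.
So Cauchy--Schwarz misses by a factor of $(\log N)^{1/2}$, even with the best possible mean values.
In particular, neither the conditional sixth moment bound of Hooley \cite{Ho86b,Ho97} and Heath-Brown \cite{HB98}, nor its $\eps$-free refinement by Wang \cite{W}, gives \eqref{eq:main} in this way.

We solve \eqref{eq:main} for all large $N$, under the hypotheses of \cite[Theorem~1.9]{W}.
These hypotheses are unproved, and our three main theorems all depend on them.
To state them, write $\bx=(\by,\bz)\in\ZZ^3\times\ZZ^3$ and $F(\bx)=F_0(\by)+F_0(\bz)$.
Let $V\subseteq\PP^5_\QQ$ be the fourfold $F=0$, and let $V_\bc$ be its section by $\bc\cdot\bx=0$.
Let $\Delta\in\ZZ[c_1,\dots,c_6]$ be the discriminant of this section, normalized as in \cite[\S2]{W}.
It is a form of degree $48$.
Put
\[
\cS_0=\{\bc\in\ZZ^6:\Delta(\bc)=0\},\qquad \cS_1=\ZZ^6\setminus\cS_0 .
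\]

\begin{hypR}
Conjectures 1.2, 1.10, 1.5 and 1.11 of \cite{W} hold for $F$.
In that order, they assert the following, for some $\eta_0,\eta_1>0$.
\begin{enumerate}
\item \textup{(Automorphy and GRH.)}
For $\bc\in\cS_1$, the Hasse--Weil $L$-function $L(s,V_\bc)$ is automorphic and has no zeros in $\operatorname{Re}s>1/2$.
The same holds for its tensor, symmetric and exterior squares, and for $\zeta(s)$ and $L(s,V)$.

\item \textup{(Ratios.)}
Let $1\le Q\le Z^{\eta_1}$ and $s=\frac12+\frac1{\log Z}+it$, with $\abs t\le Q$.
Let $\bc\in\cS_1$ run over vectors of size $O(Z)$ in a box of side $Z/Q$ and in a residue class of modulus at most $Q$.
Then the mean of $1/(\zeta(2s)L(s+\frac12,V)L(s,V_\bc))$ agrees with the Ratios Recipe of \cite{CFZ}, up to a relative error $O(Z^{-\eta_1})$.

\item \textup{(Square-free sieve.)}
For $1\le P\le Z^{3/2}$, there are $O(Z^6P^{-\eta_0})$ vectors $\bc\in\ZZ^6\cap[-Z,Z]^6$ such that $p^2\mid\Delta(\bc)$ for some prime $p\in[P,2P)$.

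\item \textup{(Effective local constancy.)}
There is a nonzero form $H\in\Delta\cdot\ZZ[\bc]$ such that, when $H(\bc)\ne0$, the local factor $L_p(s,V_\bc)$ is constant on $\bc+pH(\bc)\ZZ_p^6$.
\end{enumerate}
\end{hypR}

We use Hypothesis~R only through the four estimates collected in Proposition~\ref{prop:cond}.

\begin{theorem}\label{thm:prime}
Assume Hypothesis~R.
Then every sufficiently large integer is the sum of a prime and three positive cubes.
Moreover, for each integer $\ell\ne0$, the set $F_0(\ZZ_{\ge1}^3)+\ell$ contains infinitely many primes.
\end{theorem}

For $\ell=0$, the second assertion is known unconditionally, by Heath-Brown's theorem on $x^3+2y^3$ \cite{HB01}.

A volume count shows that fewer than $12\%$ of the positive integers are sums of three positive cubes \cite{Da39}.
We look instead at the multiples of a highly composite cube.
There the singular series is large, a phenomenon already used by Erd\H{o}s \cite{Er} to find integers with many representations.
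The next theorem shows that these representations are spread out well enough to leave very few gaps.
The absolute constant $p_0$ is fixed in \S\ref{sec:background}.

\begin{theorem}\label{thm:progression}
Assume Hypothesis~R.
There is a constant $C$ with the following property.
Let $N$ be large, and let $M\le\exp((\log N)^{1/3})$ be a product of $k$ distinct primes $p>p_0$ with $p\equiv2\bmod3$.
Let $\cE$ be the set of integers $a\in[N,2N]$ with
\[
M^3\mid a,\qquad a\not\equiv\pm4\bmod9,\qquad a\notin F_0(\ZZ_{\ge1}^3).
\]
Then $\abs\cE\ll 2^{-k/4}(\log N)^C N/M^3$.
\end{theorem}

Once $k/\log\log N$ is large, $\cE$ is sparser than the primes, and Theorem~\ref{thm:prime} follows by pigeonhole.
Since $M$ then exceeds every power of $\log N$, we need a variance estimate that is uniform in the modulus.

Let $\Upsilon$ be the set of the $15$ subspaces of $\RR^6$ obtained from $x_1+x_2=x_3+x_4=x_5+x_6=0$ by permuting coordinates, and let $\cT$ be their union.
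By a \emph{weight} we mean a real function $w\in C_c^\infty((\RR\setminus\{0\})^6)$.
For $X\ge1$ and $d\in\ZZ_{\ge1}$, put
\[
N_w(X;d)=\sum_{\substack{\bx\in\ZZ^6\setminus\cT\\ F(\bx)=0,\ d\mid F_0(\by)}}w(\bx/X),
\qquad
\sigma_w=\lim_{\eps\to0}\frac1{2\eps}\int_{\abs{F(\bx)}\le\eps}w(\bx)\,d\bx .
\]
Let $\fS(d)$ be the singular series defined in Lemma~\ref{lem:zero}.

\begin{theorem}\label{thm:count}
Assume Hypothesis~R, and let $w$ be a weight.
There exist $A,\delta>0$ such that, for all $X\ge1$ and all $d$ free of primes $p\le p_0$,
\[
N_w(X;d)=\fS(d)\sigma_wX^3+O_w(d^AX^{3-\delta}).
\]
\end{theorem}

The case $d=1$ is \cite[Theorem~1.9]{W}, a strong form of conjectures of Hooley \cite{Ho86a} and Manin.
Wang remarks, without giving a proof, that his methods should tolerate non-archimedean perturbations.
In \cite{Wp} he assumes a uniform asymptotic of this type, and deduces that almost all primes $p\not\equiv\pm4\bmod9$ are sums of three cubes of either sign.
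That argument, like those of Ghosh--Sarnak \cite{GS} and Diaconu \cite{Di}, makes the expected number of representations large by stretching the real region.
Positivity rules this out here, and our gain comes from the primes dividing $M$.

\subsection{Proof overview}

\S\ref{sec:background} states the results that we import.
\S\ref{sec:local} inserts the condition $d\mid F_0(\by)$ into the delta method, and expresses the new exponential sums through the old ones.

\S\ref{sec:smooth} treats $\bc\in\cS_1$, along the general lines of \cite[\S10]{W}.
GRH lets us discard any polynomially sparse set of vectors $\bc$.
In the range that remains, the Ratios Conjectures give cancellation over $\bc$.

\S\ref{sec:dual} treats $\bc\in\cS_0$, unconditionally, by adapting ideas from \cite{HB98,Ws}.
We only consider weights vanishing on $\cT$, so that no secondary main term has to be computed.
\S\ref{sec:endgame} removes this restriction by a positivity argument, and proves Theorem~\ref{thm:count}.

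\S\ref{sec:variance} deduces Theorems~\ref{thm:progression} and~\ref{thm:prime} from Theorem~\ref{thm:count}, with no further hypotheses.

\subsection{Conventions}

We write $e(t)=e^{2\pi it}$, $e_n(t)=e(t/n)$ and $\norm\bc=\max_j\abs{c_j}$.
A starred sum runs over reduced residues.
The notation $q\mid d^\infty$ means that every prime factor of $q$ divides $d$.
By Rankin's trick, there are $O_\eps((dQ)^\eps)$ such $q\le Q$.
For $c\ne0$, let $\sq(c)$ and $\cub(c)$ be the largest square-full and cube-full divisors of $c$, and let $\sq(0)=0$.
Counting square-full numbers gives
\begin{equation}\label{eq:sq}
\sum_{1\le\abs c\le C}\sq(c)^{1/2}\ll C\log 2C .
\end{equation}
Implied constants may depend on $w$ and $\eps$.
We write $f\lessapprox g$ if $f\ll d^{O(1)}X^{O(\eps)}g$ for every small $\eps>0$, where the constants in the exponents are absolute.
A quantity is \emph{negligible} if it is $O_B(X^{-B})$ for every $B$.

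\section{Background on the delta method}\label{sec:background}

Let $w$ be a weight, let $Y=X^{3/2}$, and let $h(\cdot,\cdot)$ be the smooth kernel of the delta method \cite{DFI}, in the form of \cite[Theorem~1]{HB96}.
Define
\begin{align*}
s_\bc(n)&=n^{-4}\sideset{}{^*}\sum_{a\bmod n}\ \sum_{\bx\bmod n}e_n(aF(\bx)+\bc\cdot\bx)&&(\bc\in\ZZ^6),\\
J_\bc(n)&=\int_{\RR^6}w(\bx)\,h(n/Y,F(\bx))\,e(-X\bc\cdot\bx/n)\,d\bx&&(\bc\in\RR^6).
\end{align*}
The function $s_\bc$ is multiplicative.
In the notation of \cite{W}, we have $s_\bc(n)=n^{-1/2}S^\natural_\bc(n)$ and $J_\bc=J_{\bc,X}$.

\begin{proposition}\label{prop:uncond}
The following hold unconditionally.
\begin{enumerate}[(a)]
\item For all $\bc\in\ZZ^6$ and $n\ge1$,
\[
s_\bc(n)\ll n^\eps\prod_{j\le6}\min\bigl(\cub(n)^{1/6},\gcd(\cub(n),\sq(c_j))^{1/4}\bigr).
\]
\item If $s_\bc(p^l)\ne0$ and $l\ge1$, then $p^{l-1}\mid\Delta(\bc)$.
If $p\nmid\Delta(\bc)$, then $s_\bc(p)\ll p^{-1/2}$.
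\item The form $\Delta$ has $O(q^{6-1/48})$ zeros modulo $q$.
\item We have $J_\bc(n)=0$ unless $n\ll Y$.
For $j,B\ge0$, any multi-index $\bm\alpha$, and $\bc\ne\bm0$,
\[
(n\partial_n)^j\partial_\bc^{\bm\alpha}J_\bc(n)
\ll_{j,\bm\alpha,B}
\frac{(X/n)^{\abs{\bm\alpha}}\,(1+X\norm\bc/n)^{-2}}
{(1+\norm\bc/X^{1/2})^B\,(1+X\abs{\Delta(\bc)}\norm\bc^{-47}/n)^B}.
\]
\item For $n\ll Y$ and $B\ge0$, we have $J_{\bm0}(n)=\sigma_w+O_B((n/Y)^B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is due to Hooley and Heath-Brown; see \cite[Proposition~9.11]{W}.
Part (b) follows from \cite[Lemma~9.1]{W}.
Part (c) is \cite[Corollary~4.2]{W}, a consequence of a theorem of Konyagin.
Part (d) is \cite[Lemma~4]{HB96} together with \cite[Proposition~8.1]{W}, taking $Z=\norm\bc$ in the latter.
Part (e) is \cite[Lemma~13]{HB96}.
\end{proof}

Using (b), fix $p_0\ge3$ so that $\abs{s_\bc(p)}\le p^{-1/4}$ whenever $p>p_0$ and $p\nmid\Delta(\bc)$.

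\begin{proposition}[Wang]\label{prop:cond}
Assume Hypothesis~R.
There exist $\theta\in(0,1)$ and $B_0\in\ZZ_{\ge1}$ for which the following hold.
\begin{enumerate}[(a)]
\item For every weight $w$, we have $N_w(X;1)=\fS(1)\sigma_wX^3+O_w(X^{3-\theta})$.
\item For $\bc\in\cS_1$ and $R\ge1$, we have $\sum_{v\le R,\ (v,\Delta(\bc))=1}s_\bc(v)\ll(\norm\bc R)^\eps$.
\item For $1\le U\le Z^3$,
\[
\sum_{\substack{\bc\in\cS_1,\ \norm\bc\le Z\\ c_1\cdots c_6\ne0}}
\Bigl(\sum_{\substack{U\le u<2U\\ u\mid\Delta(\bc)^\infty}}\abs{s_\bc(u)}\Bigr)^2\ll Z^6U^{-\theta}.
\]
\item Let $W(\bc,r)$ be smooth and supported on $[-1,1]^6\times[\frac12,2]$.
Let $\norm W$ be the largest supremum of $\abs{\partial_\bc^{\bm\alpha}\partial_r^jW}$ with $\abs{\bm\alpha}\le1$ and $j\le B_0$.
If $4\le Z\le R\le Z^3$ and $m\le Z^\theta$, then
\[
\sum_{\bm a\bmod m}\ \Bigl\lvert\sum_{\substack{\bc\in\cS_1\\ \bc\equiv\bm a\bmod m}}\ \sum_{(v,\Delta(\bc))=1}W(\bc/Z,v/R)\,s_\bc(v)\Bigr\rvert\ll Z^{6-\theta}\norm W .
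\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is \cite[Theorem~1.9]{W}.
Indeed, $\Upsilon$ corresponds to the set of rational planes on $V$, and points lying on two such planes contribute $O(X^2)$.

For (b), the Dirichlet series $\sum_{(v,\Delta(\bc))=1}s_\bc(v)v^{1/2-s}$ equals $1/L(s,V_\bc)$ times an Euler product that converges absolutely, and is $O(\norm\bc^\eps)$, on $\operatorname{Re}s\ge\frac12+\eps$.
So (b) follows from \cite[Proposition~3.2(8)]{W} and partial summation, as in the proof of \cite[Lemma~10.2]{W}.

Part (c) is \cite[Proposition~9.9]{W} with $A=2$.
Part (d) is \cite[Proposition~7.16]{W}, applied to $r^{-1/2}W(\bc,r)$, with the parameter $M$ there equal to a small fixed power of $Z$.
\end{proof}

\section{Local control at the primes dividing $d$}\label{sec:local}

In \S\S\ref{sec:local}--\ref{sec:dual}, we take $X$ large and $d$ free of primes $p\le p_0$, and we assume $d\le X^\eta$.
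Here $\eta=\theta/50$; in \S\ref{sec:local} and \S\ref{sec:dual}, any fixed $\eta\le1/50$ would do.
Put $Z=dX^{1/2+\eps}$.

Let $\phi(\bx)$ be the indicator function of the condition $d\mid F_0(\by)$.
We detect $F(\bx)=0$ by \cite[Theorem~1]{HB96}, and apply Poisson summation modulo $nd$.
Up to a negligible error, this gives
\begin{equation}\label{eq:delta}
X^{-3}\sum_{F(\bx)=0}\phi(\bx)w(\bx/X)=\sum_{\bc\in\ZZ^6}\sum_{n\ge1}n^{-2}\,t_\bc(n)\,J_{\bc/d}(n),
\end{equation}
where
\[
t_\bc(n)=n^{-4}d^{-6}\sideset{}{^*}\sum_{a\bmod n}\ \sum_{\bx\bmod nd}\phi(\bx)\,e_n(aF(\bx))\,e_{nd}(\bc\cdot\bx).
\]
Note that $t_\bc(n)$ depends only on $\bc\bmod nd$.
Let $\Sigma(\cS)$ be the part of the right-hand side of \eqref{eq:delta} with $\bc\in\cS$.
By Proposition~\ref{prop:uncond}(d), only moduli $n\ll Y$ occur, the terms with $\norm\bc>Z/2$ have negligible total, and
\begin{equation}\label{eq:J}
(n\partial_n)^j\bigl(n^{-2}J_{\bc/d}(n)\bigr)\ll d^2(X\norm\bc)^{-2}\qquad(\bc\ne\bm0,\ j=0,1).
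\end{equation}

Put $\kappa(c)=\sq(c)^{1/4}$ for $c\ne0$, and $\kappa(0)=X^{1/4}$.

\begin{lemma}\label{lem:local}
Write $n=qm$, with $q\mid d^\infty$ and $(m,d)=1$.
\begin{enumerate}[(a)]
\item We have $t_\bc(n)=t_\bc(q)s_\bc(m)$.
\item If $t_\bc(q)\ne0$, then $q/\rad(q)$ divides $\Delta(\bc)$.
\item We have $t_\bc(n)\ll d^6n^\eps\cub(n)$.
If $n\ll Y$, then also $t_\bc(n)\lessapprox\prod_{j\le6}\kappa(c_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $\bx=m\bx_1+qd\bx_2$ and $a=ma_1+qa_2$.
Then $\phi(\bx)=\phi(\bx_1)$ by homogeneity, and the units $m^3$ and $(qd)^3$ can be absorbed into $a_1$ and $a_2$.

Next expand $\phi(\bx)=\sum_{\bm b\bmod d}\hat\phi(\bm b)e_d(\bm b\cdot\bx)$, where $\abs{\hat\phi}\le1$.
Summing over $\bx$ within each class modulo $q$, we get
\[
t_\bc(q)=\sum_{\substack{\bm b\bmod d\\ d\mid\bc+q\bm b}}\hat\phi(\bm b)\,s_{\bc'}(q),\qquad \bc'=(\bc+q\bm b)/d .
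\]
Here $d\bc'\equiv\bc\bmod q$.
Hence $d^{48}\Delta(\bc')\equiv\Delta(\bc)\bmod q$, and (b) follows from Proposition~\ref{prop:uncond}(b).

Proposition~\ref{prop:uncond}(a) now gives the first bound in (c).
Since $(q,c_j')$ divides $(q,c_j)$, it also gives
\[
t_\bc(n)\ll d^6n^\eps\prod_{j\le6}\min\bigl(n^{1/6},(q,c_j)^{1/4}(m,\sq(c_j))^{1/4}\bigr).
\]
Finally $n^{1/6}\ll X^{1/4}$ if $n\ll Y$, and $(q,c_j)(m,\sq(c_j))\le d\sq(c_j)$ if $c_j\ne0$.
\end{proof}

\section{Cancellation over the smooth sections}\label{sec:smooth}

\begin{proposition}\label{prop:smooth}
Assume Hypothesis~R.
Then $\Sigma(\cS_1)\lessapprox X^{-\eta\theta/100}$.
\end{proposition}

\begin{proof}
\emph{Factorization.}
Let $\bc\in\cS_1$.
If $p\nmid\Delta(\bc)$, then the Euler factor of $s_\bc$ at $p$ is $1+s_\bc(p)p^{-s}$.
To invert these factors for $p\mid d$, let $b_\bc$ be the completely multiplicative function with $b_\bc(p)=-s_\bc(p)$ if $p\mid d$ and $p\nmid\Delta(\bc)$, and with $b_\bc(p)=0$ otherwise.
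It depends only on $\bc\bmod d$, and $\abs{b_\bc(f)}\le f^{-1/4}$ by the choice of $p_0$.
By Lemma~\ref{lem:local}(a),
\[
t_\bc(n)=\sum_{qfuv=n}t_\bc(q)\,b_\bc(f)\,s_\bc(u)\,s_\bc(v),
\]
where the sum is restricted by
\[
q,f\mid d^\infty,\qquad u\mid\Delta(\bc)^\infty,\qquad (u,d)=1,\qquad (v,\Delta(\bc))=1 .
\]

Insert a smooth dyadic partition of unity $\sum_R\psi(v/R)$, with $\psi$ supported on $[\frac12,2]$.
At negligible cost, insert also a smooth cutoff $\Omega(\bc/Z)$, where $\Omega$ takes values in $[0,1]$, is supported on $[-1,1]^6$, and equals $1$ on $[-\frac12,\frac12]^6$.
Then $\Sigma(\cS_1)$ becomes a sum of pieces
\[
P_\bc(q,f,u,R)=\Omega(\bc/Z)\,t_\bc(q)b_\bc(f)s_\bc(u)\sum_{(v,\Delta(\bc))=1}\psi(v/R)\,s_\bc(v)\,\frac{J_{\bc/d}(qfuv)}{(qfuv)^2},
\]
with $qfuR\ll Y$.
For each $\bc$, the number of pieces is $\lessapprox1$.
Proposition~\ref{prop:cond}(b), partial summation using \eqref{eq:J}, and Lemma~\ref{lem:local} give
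\begin{equation}\label{eq:piece}
P_\bc(q,f,u,R)\lessapprox\frac{\abs{t_\bc(q)s_\bc(u)}}{f^{1/4}X^2\norm\bc^2}
\lessapprox\frac{\prod_{j}\kappa(c_j)}{f^{1/4}X^2\norm\bc^2}.
\end{equation}

\emph{Sparse sets.}
By \eqref{eq:sq} and \eqref{eq:piece}, the vectors with exactly $i$ zero coordinates, where $1\le i\le5$, contribute in absolute value
\[
\lessapprox X^{i/4-2}\max_{1\le C\le Z}C^{4-i}\lessapprox X^{-1/4}.
\]
For the other vectors, \eqref{eq:sq} gives
\begin{equation}\label{eq:L2}
\sum_{\norm\bc\le Z,\ c_1\cdots c_6\ne0}\ \frac{\prod_j\kappa(c_j)^2}{X^4\norm\bc^4}\lessapprox\frac{Z^2}{X^4}\lessapprox Z^{-6}.
\end{equation}
So by Cauchy--Schwarz, any set of $O(\rho Z^6)$ vectors $\bc$ contributes in absolute value
\begin{equation}\label{eq:sparse}
\lessapprox\rho^{1/2}+X^{-1/4}.
\end{equation}
We now assign each quadruple $(q,f,u,R)$ to the first of five cases that applies.

\emph{Case 1: $f>X^\eta$.}
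Keeping the factor $f^{-1/4}$ in the argument above, with $\rho=1$, we get a total $\lessapprox X^{-\eta/4}$.

\emph{Case 2: $q>X^\eta$.}
Fix $q$, in $\lessapprox1$ ways.
The integer $q/\rad(q)$ is at least $X^\eta/d$, and its prime factors are at most $d$.
So it has a divisor $q'\in[X^\eta/d,X^\eta]$.
By Lemma~\ref{lem:local}(b), only vectors with $q'\mid\Delta(\bc)$ contribute.
Since $q'\le Z$, Proposition~\ref{prop:uncond}(c) lets us take $\rho=(q')^{-1/48}$ in \eqref{eq:sparse}.
The total is $\lessapprox X^{-\eta/96}$.

\emph{Case 3: $u>X^\eta$.}
We may assume $c_1\cdots c_6\ne0$.
Use the first bound in \eqref{eq:piece}, with $t_\bc(q)\lessapprox\prod_j\kappa(c_j)$, and split $u$ into dyadic ranges.
Cauchy--Schwarz, \eqref{eq:L2} and Proposition~\ref{prop:cond}(c) bound the total by $\lessapprox X^{-\eta\theta/2}$.

\emph{Case 4: $R\le YX^{-6\eta}$.}
Now $n=qfuv\ll YX^{-3\eta}$.
By Proposition~\ref{prop:uncond}(d), the integral $J_{\bc/d}(n)$ is negligible unless
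\[
\abs{\Delta(\bc)}\le X^{\eta-1}dn\norm\bc^{47}\ll Z^{48}X^{-2\eta}.
\]
The coefficient of $c_1^{48}$ in $\Delta$ is nonzero, since the section $x_1=0$ is smooth.
So once $c_2,\dots,c_6$ are fixed, $c_1$ must lie within $O(ZX^{-\eta/24})$ of one of $48$ complex roots.
By \eqref{eq:sparse}, the total is $\lessapprox X^{-\eta/48}$.

\emph{Case 5: $q,f,u\le X^\eta$ and $R>YX^{-6\eta}$.}
Fix such a quadruple, in $\lessapprox X^{3\eta}$ ways, and sum over all $\bc\in\cS_1$.
The condition $u\mid\Delta(\bc)^\infty$ and the factor $t_\bc(q)b_\bc(f)s_\bc(u)$ depend only on $\bc$ modulo
\[
m=dqu\le X^{3\eta}\le Z^\theta .
\]
This factor is $\lessapprox X^{2\eta}$, by Lemma~\ref{lem:local}.
Also $Z\le R\le Z^3$.
We may therefore apply Proposition~\ref{prop:cond}(d) with
\[
W(\bc,r)=\Omega(\bc)\,\psi(r)\,n^{-2}J_{Z\bc/d}(n),\qquad n=qfuRr .
\]
By Proposition~\ref{prop:uncond}(d), we have $\norm W\ll R^{-2}(1+XZ/(dR))\lessapprox X^{18\eta-3}$.
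The total in this case is thus
\[
\lessapprox X^{23\eta-3}Z^{6-\theta}\lessapprox X^{23\eta-\theta/2}=X^{-2\eta}.\qedhere
\]
\end{proof}

\section{The dual variety}\label{sec:dual}

\subsection{The zero vector}

\begin{lemma}\label{lem:zero}
The series $\fS(d)=\sum_{n\ge1}n^{-2}t_{\bm0}(n)$ converges absolutely, and is $O(d^6)$, for every $d$.
Moreover, $\Sigma(\{\bm0\})-\fS(d)\sigma_w\lessapprox X^{-1/2}$.
\end{lemma}

\begin{proof}
There are $O(K^{1/3})$ cube-full numbers up to $K$, so $\sum_{n\le K}\cub(n)\ll K^{4/3}$.
By Lemma~\ref{lem:local}(c),
\begin{equation}\label{eq:tail}
\sum_{n\ge K}n^{-2}\abs{t_{\bm0}(n)}\ll d^6K^{-1/2}\qquad(K\ge1).
\end{equation}
Now use Proposition~\ref{prop:uncond}(e), with $B=1$ for $n\le X$ and with $B=0$ for $n>X$.
\end{proof}

\subsection{Reduction to linear families}

Let $L\in\Upsilon$.
The coordinates of a vector $\bc\in L^\perp\cap\ZZ^6$ agree in pairs; call the three common values $k_1,k_2,k_3$.
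Put
\[
D(\bc)=6k_1k_2k_3\prod_{i<j}(k_i^3-k_j^3).
\]
We say that $\bc\in\cS_0$ is \emph{generic} if it lies on some $L^\perp$ and $D(\bc)\ne0$.
In that case $L$ is unique.

\begin{lemma}\label{lem:dual}
\leavevmode
\begin{enumerate}[(a)]
\item Each $L^\perp\cap\ZZ^6$ lies in $\cS_0$.
There are $O(C^{2+\eps})$ non-generic $\bc\in\cS_0$ with $\norm\bc\le C$.
\item If $\bc\in\cS_0$, $0<\norm\bc\le Z$ and $K\ll Y$, then $\sum_{n\le K}\abs{t_\bc(n)}\lessapprox K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): We argue as in \cite{HB98}.
By the Jacobian criterion, $\Delta(\bc)=0$ if and only if $\sum_j\pm c_j^{3/2}=0$ for some choice of signs.
This gives the first claim.
Write each nonzero $c_j$ as $g_je_j^2$, with $g_j\in\ZZ$ square-free, and group the indices into blocks according to the value $g$ of $g_j$.
The square roots of distinct square-free integers are linearly independent over $\QQ$.
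So $\sum\pm e_j^3=0$ within each block, and every block has size at least $2$.

A block of size $2$ consists of two equal coordinates, giving $O(C)$ choices.
In a block of size $i\ge3$, two of the terms $\pm e_j^3$ have the same sign.
Given $g$ and the other terms, the divisor bound leaves $O(C^\eps)$ choices for these two.
The number of choices for the block is therefore
\[
\ll C^\eps\sum_{1\le\abs g\le C}(C/\abs g)^{(i-2)/2}\ll C^{\max(1,(i-2)/2)+2\eps}.
\]
So, after renaming $\eps$, there are $O(C^{2+\eps})$ vectors having a block of size at least $3$.
Every other vector lies on some $L^\perp$, and $D$ has $O(C^2)$ zeros there.

(b): By the above, $\bc$ has two nonzero coordinates, say $c_1$ and $c_2$.
Write $n=qm$ as in Lemma~\ref{lem:local}, and put $l=\cub(m)$.
Then $t_\bc(q)\lessapprox q$, and Proposition~\ref{prop:uncond}(a) gives $s_\bc(m)\lessapprox l\beta(l)$, where
\[
\beta(l)=\prod_{j=1,2}\min\bigl(1,\ l^{-1/6}(l,c_j)^{1/4}\bigr).
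\]
There are $\lessapprox1$ values of $q$, and at most $K/(ql)$ values of $n$ for each pair $(q,l)$.
It remains to bound $\sum\beta(l)l^{-\eps}$ over cube-full $l$.
For this, note that $\beta(l)\le l^{-1/3}(l,c_1c_2)^{1/3}$, since $\min(1,l^{-1/6}g^{1/4})\le1$ and we may split off the part of $l$ supported on the primes dividing $c_1c_2$, as follows.
Write $l=l_1l_2$, with $l_1\mid(c_1c_2)^\infty$ and $(l_2,c_1c_2)=1$.
Applying Proposition~\ref{prop:uncond}(a) separately to the two corresponding coprime factors of $m$, we get directly
\[
s_\bc(m)\lessapprox l_1\,l_2^{2/3}.
\]
This last bound is the one we use.
There are $\lessapprox1$ values of $l_1$, and $\sum l_2^{-1/3}\ll\log X$ over cube-full $l_2\ll Y$.
Hence
\[
\sum_{n\le K}\abs{t_\bc(n)}\lessapprox\sum_{q,l_1,l_2}\frac{K}{ql_1l_2}\,q\,l_1\,l_2^{2/3}\lessapprox K.\qedhere
\]
\end{proof}

The next lemma records the bias of $s_\bc(p)$ on $L^\perp$, which was identified in \cite{Ws}.

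\begin{lemma}\label{lem:bias}
If $\bc\in L^\perp\cap\ZZ^6$ and $p\nmid D(\bc)$, then $s_\bc(p)=1+O(p^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\chi$ be the Legendre symbol modulo $p$, with Gauss sum $\tau$.
In each pair of variables put $u=x+x'$ and $v=x-x'$, so that $4(x^3+x'^3)=u^3+3uv^2$.
Replacing $a$ by $4a$ and summing over $v$, we get
\[
p^4s_\bc(p)=\sum_{a\ne0}\prod_{i\le3}(p+H_i(a)),\qquad H_i(a)=\tau\sum_{u}\chi(3au)\,e_p(au^3+k_iu).
\]
Expand the product.
The leading term is $(p-1)p^3$.
Next, $\sum_aH_i(a)=-\chi(3)\tau^2$.
For $i\ne j$,
\[
\sum_{a\ne0}H_i(a)H_j(a)=\tau^2\sum_{u,u'}\chi(uu')\,e_p(k_iu+k_ju')\,(p\bm1_{u^3+u'^3=0}-1)\ll p^2,
\]
because $k_ik_j(k_i^3-k_j^3)\ne0$ in $\FF_p$.
These terms therefore contribute $O(p^3)$.

Finally, let $G(\bu)=3u_1u_2u_3(u_1^3+u_2^3+u_3^3)$, a form of even degree.
Then
\begin{align*}
\sum_{a\ne0}H_1(a)H_2(a)H_3(a)&=p^2\sum_{\bu\in\FF_p^3}\chi(G(\bu))\,e_p(\bm k\cdot\bu)\\
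&=p^3\sum_{\substack{\bu\in\PP^2(\FF_p)\\ \bm k\cdot\bu=0}}\chi(G(\bu))-p^2\sum_{\bu\in\PP^2(\FF_p)}\chi(G(\bu)).
\end{align*}
On the line $\bm k\cdot\bu=0$, and on all but $O(1)$ of the lines $u_2=\lambda u_3$, the form $G$ has a simple zero at $u_1=0$.
By Weil's bound, the last two sums are $O(p^{1/2})$ and $O(p^{3/2})$, respectively.
So this term is $O(p^{7/2})$.
\end{proof}

\subsection{Poisson summation along the linear families}

\begin{proposition}\label{prop:dual}
If $w$ vanishes on $\cT$, then $\Sigma(\cS_0\setminus\{\bm0\})\lessapprox X^{-1/24}$.
\end{proposition}

\begin{proof}
Restrict to $\norm\bc\le Z$.
By \eqref{eq:J} and Lemma~\ref{lem:dual}, the non-generic vectors contribute $\lessapprox X^{-2}Y=X^{-1/2}$.
Likewise, the generic vectors with $n\le X^{5/4}$ contribute $\lessapprox X^{-3/4}Z\lessapprox X^{-1/4}$.
It remains to bound, for each $L\in\Upsilon$, the sum over generic $\bc\in L^\perp$ and $n>X^{5/4}$.

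Let $g_\bc=\mu*t_\bc$, so that $t_\bc(n)=\sum_{ml=n}g_\bc(m)$.
Note that $g_\bc(m)$ depends only on $\bc\bmod dm$.
Let $\bc$ be generic, and write $m=m_1m_2$, with $m_1\mid(dD(\bc))^\infty$ and $(m_2,dD(\bc))=1$.
Then $g_\bc(m)=g_\bc(m_1)\cdot(\mu*s_\bc)(m_2)$.
For $p\nmid dD(\bc)$, Lemma~\ref{lem:bias} and Proposition~\ref{prop:uncond}(a) give
\[
(\mu*s_\bc)(p)\ll p^{-1/2},\qquad (\mu*s_\bc)(p^j)\ll p^{j\eps}.
\]
Hence $\sum_{m_2}\abs{(\mu*s_\bc)(m_2)}m_2^{-2/3}\ll1$.
There are $\lessapprox1$ values of $m_1\ll Y$, so Lemma~\ref{lem:local}(c) yields
\[
\sum_{m\ll Y}\abs{g_\bc(m)}\,m^{-2/3}\lessapprox\prod_{i\le3}\sq(k_i)^{1/2}.
\]
For each $m$ there are $O(Y/m)$ values of $l$.
By \eqref{eq:J} and \eqref{eq:sq}, the terms with $m>X^{1/8}$ therefore contribute
\[
\lessapprox X^{-2}\,Y\,X^{-1/24}\,Z\lessapprox X^{-1/24}.
\]

For $m\le X^{1/8}$, we extend the sum to all $\bc\in L^\perp\cap\ZZ^6$.
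By Lemma~\ref{lem:local}(c), we have $g_\bc(m)\lessapprox m$ for every $\bc$.
So the added vectors with $0<\norm\bc\le Z$ contribute $\lessapprox X^{1/8-2}Y=X^{-3/8}$.
The zero vector contributes $\lessapprox X^{1/8-5/4}$, and the vectors with $\norm\bc>Z$ have negligible total.

We claim that the completed sum vanishes.
Fix $m\le X^{1/8}$ and $l$ with $n=ml>X^{5/4}$, so that $l/X>X^{1/8}$.
Let $\pi_L\colon\RR^6\to\RR^3$ send $\bx$ to its three pair sums.
This map has kernel $L$, and $\bc\cdot\bx=\bm k\cdot\pi_L(\bx)$.
The pushforward of $w(\bx)h(n/Y,F(\bx))\,d\bx$ under $\pi_L$ has a smooth density $\Phi$, supported on a ball of radius $O(1)$.
We have $\Phi(\bm0)=0$, because $w$ vanishes on $L$.
Since $J_{\bc/d}(n)=\hat\Phi(X\bm k/(dn))$, Poisson summation gives
\[
\sum_{\bm k\equiv\bm b\bmod dm}J_{\bc/d}(n)
=(l/X)^3\sum_{\bu\in(l/X)\ZZ^3}\Phi(\bu)\,e\Bigl(-\frac{X\bm b\cdot\bu}{dn}\Bigr)=0
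\]
for every $\bm b\in\ZZ^3$, once $X$ is large.
As $g_\bc(m)$ is constant on each of these classes, the claim follows.
\end{proof}

\section{Endgame for the point count}\label{sec:endgame}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Put $E_w(X;d)=N_w(X;d)-\fS(d)\sigma_wX^3$.
Suppose first that $w$ vanishes on $\cT$, so that the left-hand side of \eqref{eq:delta} is $X^{-3}N_w(X;d)$.
By Proposition~\ref{prop:smooth}, Lemma~\ref{lem:zero} and Proposition~\ref{prop:dual},
\begin{equation}\label{eq:offdiag}
E_w(X;d)\ll_w d^AX^{3-\delta_0}
\end{equation}
for $d\le X^\eta$, where $A\ge6$ and $\delta_0\in(0,\theta]$ do not depend on $w$.
After enlarging $A$, the trivial bound $E_w(X;d)\ll d^6X^6$ extends \eqref{eq:offdiag} to $d>X^\eta$.

Now let $w$ be any weight.
Writing it as a difference of two nonnegative weights, we may assume $w\ge0$.
Let $\mathcal D$ be the Fr\'echet space of smooth functions supported on the support of $w$.
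Let $\mathcal D_0$ be the closed subspace of functions vanishing on $\cT$.
The linear forms $w'\mapsto d^{-A}X^{\delta_0-3}E_{w'}(X;d)$ are continuous on $\mathcal D$.
By \eqref{eq:offdiag}, they are pointwise bounded on $\mathcal D_0$.
By Proposition~\ref{prop:cond}(a), those with $d=1$ are pointwise bounded on $\mathcal D$.
The Banach--Steinhaus theorem therefore gives an integer $B$ such that
\begin{equation}\label{eq:uniform}
E_{w'}(X;d)\ll_w\norm{w'}_{C^B}\,d^AX^{3-\delta_0}
\end{equation}
whenever $w'\in\mathcal D_0$, and also whenever $w'\in\mathcal D$ and $d=1$.

Fix a smooth, compactly supported $\psi\colon\RR^3\to[0,1]$ with $\psi(\bm0)=1$.
For $0<\rho\le1$, put
\[
w_1(\bx)=w(\bx)\prod_{L\in\Upsilon}\bigl(1-\psi(\pi_L(\bx)/\rho)\bigr),\qquad w_2=w-w_1 .
\]
Then $w_1\in\mathcal D_0$, $w_2\ge0$, and $\norm{w_i}_{C^B}\ll\rho^{-B}$.
On the support of $w_2$ we have $\abs{x_i+x_j}\ll\rho$ for some $i\ne j$.
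Solving $F=0$ for a third variable, we see that $\sigma_{w_2}\ll\rho$.
By positivity and \eqref{eq:uniform},
\[
0\le N_{w_2}(X;d)\le N_{w_2}(X;1)\ll\rho X^3+\rho^{-B}X^{3-\delta_0}.
\]
Apply \eqref{eq:uniform} to $w_1$ as well, and recall that $\fS(d)\ll d^6$.
This gives
\[
E_w(X;d)\ll d^A(\rho X^3+\rho^{-B}X^{3-\delta_0}).
\]
Take $\rho=X^{-\delta}$, with $\delta=\delta_0/(B+1)$.
\end{proof}

\section{From variance to primes}\label{sec:variance}

\subsection{Local densities}

For $\alpha=b/q\in\QQ/\ZZ$ in lowest terms, let $S(q,b)=\sum_{x\bmod q}e_q(bx^3)$ and $\gamma(\alpha)=(S(q,b)/q)^3$.
The function $\gamma$ is real and even.
Let $\gamma_K$ be its restriction to denominators $q\le K$, extended by zero.
By \eqref{eq:tail} with $d=1$,
\begin{equation}\label{eq:gamma}
\sum_{\alpha\in\QQ/\ZZ}(\gamma(\alpha)-\gamma_K(\alpha))^2\ll K^{-1/2}.
\end{equation}
For integers $a\ge1$, define
\[
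T_a(q)=\sideset{}{^*}\sum_{b\bmod q}\gamma(b/q)e_q(-ab),\qquad
\fs_K(a)=\sum_{q\le K}T_a(q),\qquad
\sigma_p(a)=\sum_{l\ge0}T_a(p^l).
\]
As usual, $T_a$ is multiplicative, and $\sigma_p(a)$ is the limit of $p^{-2l}$ times the number of solutions of $F_0(\by)\equiv a\bmod p^l$.

\begin{lemma}\label{lem:densities}
There is an absolute constant $C_1$ for which the following hold.
\begin{enumerate}[(a)]
\item We have $\abs{T_a(p^l)}\le C_1(p^l,a)/p^l$.
\item If $a\not\equiv\pm4\bmod9$, then $\sigma_p(a)\ge(1+(p,a)^{1/2}/p)^{-C_1}$.
\item Let $p\equiv2\bmod3$.
If $p^3\mid a$, then $\sigma_p(a)\ge2(1-p^{-2})$.
Also, the vectors $\by\in\ZZ^3$ with $p^3\mid F_0(\by)$ have density at most $2p^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Write $l=3j+i$, with $i\in\{1,2,3\}$.
By \cite[Lemma~4.4]{Va}, we have $S(p^l,b)=p^{2j}S(p^i,b)$.
So $T_a(p^l)$ vanishes unless $p^{3j}\mid a$, in which case it equals $T_{a/p^{3j}}(p^i)$.
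We may thus assume $l\le3$, and then $p\ne3$.
For $l=2,3$ we have $\gamma(b/p^l)=p^{-3}$, and we use the standard bound for Ramanujan sums.
For $l=1$, expanding $S(p,b)$ in cubic Gauss sums gives the stronger bound $T_a(p)\ll(p,a)^{1/2}/p$.

(b): For $p\ne3$, every nonzero solution modulo $p$ lifts by Hensel's lemma.
Hence $\sigma_p(a)\ge1+T_a(p)-p^{-2}$, which suffices for large $p$.
A nonzero solution always exists: use Cauchy--Davenport if $p\nmid a$, and $(1,-1,0)$ if $p\mid a$.
So $\sigma_p(a)\ge p^{-2}$ for all $p\ne3$.
For $p=3$, there is a solution modulo $9$ with a unit coordinate.
Since every element of $\pm1+9\ZZ_3$ is a cube, it follows that $\sigma_3(a)\gg1$.

(c): Cubing permutes $\FF_p$, so $F_0$ takes each value in $\FF_p$ exactly $p^2$ times.
Thus $\sigma_p(a')\ge1-p^{-2}$ for all $a'$.
If $p^3\mid a$, then separating the solutions with $p\mid\by$ gives $\sigma_p(a)=1-p^{-2}+\sigma_p(a/p^3)$.
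In the same way, the density in question is $(1-p^{-2})p^{-3}+p^{-3}$.
\end{proof}

From now on, put
\[
K=X^{1/4},\qquad P=\exp\bigl((\log X)^{1/2}\bigr),\qquad \fs(a)=\prod_{p\le P}\sigma_p(a).
\]

\begin{lemma}\label{lem:euler}
We have $\sum_{1\le a\le2X^3}\abs{\fs_K(a)-\fs(a)}\ll X^3P^{-1/5}$.
\end{lemma}

\begin{proof}
The product $\fs(a)$ is the sum of $T_a(q)$ over all $P$-smooth $q$.
So $\fs_K(a)-\fs(a)=U_1(a)-U_2(a)$, where $U_1$ is the sum over the $q\le K$ that are not $P$-smooth, and $U_2$ is the sum over the $P$-smooth $q>K$.
All moduli in $U_1$ exceed $P$.
So the dual large sieve inequality and \eqref{eq:gamma} give $\sum_aU_1(a)^2\ll X^3P^{-1/2}$, which suffices by Cauchy--Schwarz.

For $U_2$, use Lemma~\ref{lem:densities}(a) and the bound $\sum_{a\le x}(q,a)\le x\tau(q)$, where $\tau$ now denotes the divisor function.
With $\omega(q)$ the number of primes dividing $q$, Rankin's trick gives
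\[
\sum_a\abs{U_2(a)}\ll X^3K^{-1/\log P}\sum_{q\ P\text{-smooth}}\frac{C_1^{\omega(q)}\tau(q)}{q^{1-1/\log P}}\ll X^3P^{-1/4}(\log P)^{O(1)}.\qedhere
\]
\end{proof}

\subsection{The variance on multiples of a cube}

For $\nu\in C_c^\infty(\RR_{>0}^3)$, the pushforward of $\nu(\by)\,d\by$ under $F_0$ has a smooth density $\varrho$, compactly supported in $\RR_{>0}$.
Fix $\nu\ge0$ such that $\varrho\ge1$ on $[1,2]$, and put
\[
r(a)=\sum_{F_0(\by)=a}\nu(\by/X).
\]

\begin{proposition}\label{prop:variance}
Assume Hypothesis~R.
Let $N$, $M$, $k$ be as in Theorem~\ref{thm:progression}, and let $X=N^{1/3}$ and $d=M^3$.
Then
\[
\sum_{a\ge1,\ d\mid a}\bigl(r(a)-\fs_K(a)\varrho(a/N)\bigr)^2\ll2^kN/d .
\]
\end{proposition}

\begin{proof}
For real $f,g\in\ell^2(\QQ/\ZZ)$, define
\[
\langle f,g\rangle=\frac1d\sum_{j\bmod d}\ \sum_{\alpha\in\QQ/\ZZ}f(\alpha+j/d)\,g(\alpha).
\]
This form is symmetric, and $\abs{\langle f,g\rangle}\le\norm f_2\norm g_2$.
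Writing $\phi(\bx)=d^{-1}\sum_je_d(jF_0(\by))$ in the definition of $t_{\bm0}$, we find that $\fS(d)=\langle\gamma,\gamma\rangle$.
Let $w(\bx)=\nu(\by)\nu(-\bz)$.
This is a weight, and
\[
\sigma_w=\int_\RR\varrho(t)^2\,dt=\int_{\RR^3}\nu(\by)\varrho(F_0(\by))\,d\by .
\]

We expand the square.
The sum $\sum_{d\mid a}r(a)^2$ equals $N_w(X;d)$ plus the contribution of $\cT$.
For a point of $\cT$ with $w(\bx/X)\ne0$, the vector $-\bz$ is a permutation of $\by$.
Since $d\le X$, Lemma~\ref{lem:densities}(c) shows that these points contribute $O(2^kN/d)$.
As $d=X^{o(1)}$, Theorem~\ref{thm:count} gives
\[
\sum_{d\mid a}r(a)^2=\langle\gamma,\gamma\rangle\sigma_wN+O(2^kN/d).
\]
In the other two sums, detect $d\mid a$ by additive characters, and write $\fs_K(a)=\sum_\alpha\gamma_K(\alpha)e(-a\alpha)$.
All resulting frequencies have denominator at most $dK^2\le X^{2/3}$.
So Poisson summation, in $\by$ and in $a$ respectively, gives
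\begin{align*}
\sum_{d\mid a}r(a)\,\fs_K(a)\varrho(a/N)&=\langle\gamma,\gamma_K\rangle\sigma_wN+O(1),\\
\sum_{d\mid a}\fs_K(a)^2\varrho(a/N)^2&=\langle\gamma_K,\gamma_K\rangle\sigma_wN+O(1).
\end{align*}
The three main terms combine to $\langle\gamma-\gamma_K,\gamma-\gamma_K\rangle\sigma_wN$.
By \eqref{eq:gamma}, this is $\ll NK^{-1/2}\ll N/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:progression}]
If $a\in\cE$, then $r(a)=0$ and $\varrho(a/N)\ge1$.
So Proposition~\ref{prop:variance} gives $\sum_{a\in\cE}\fs_K(a)^2\ll2^kN/d$.
We have $\abs\cE\ll N/d$ and $d\le P^{1/5}$.
By Cauchy--Schwarz and Lemma~\ref{lem:euler}, it follows that
\begin{equation}\label{eq:upper}
\sum_{a\in\cE}\fs(a)\ll2^{k/2}N/d .
\end{equation}

Let $\xi(b)=\prod_{p\mid b}(1+p^{-1/2})^{C_1}$.
This function has bounded mean, since $\sum_pp^{-3/2}$ converges.
Use Lemma~\ref{lem:densities}(c) at the primes $p\mid M$, all of which are at most $P$, and Lemma~\ref{lem:densities}(b) at the other primes $p\le P$.
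This gives
\begin{equation}\label{eq:lower}
\fs(a)\gg2^k(\log N)^{-C_1}\xi(a/d)^{-1}\qquad(a\in\cE).
\end{equation}
By Cauchy--Schwarz, \eqref{eq:upper} and \eqref{eq:lower},
\[
\abs\cE^2\le\sum_{b\le2N/d}\xi(b)\sum_{a\in\cE}\xi(a/d)^{-1}\ll2^{-k/2}(\log N)^{C_1}(N/d)^2.\qedhere
\]
\end{proof}

\subsection{Pigeonhole}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $N$ be large.
We recall the prime number theorem for progressions in Page's form \cite[Chapters 14 and~20]{Da00}.
There is an integer $q_1=q_1(N)$, with $q_1\to\infty$ as $N\to\infty$ and $q_1\le N$, such that
\begin{equation}\label{eq:page}
\#\{p\le x:p\equiv b\bmod q\}\sim\frac{x}{\varphi(q)\log x}
\end{equation}
uniformly for $N/2\le x\le3N$, $(b,q)=1$, $q\le\exp((\log N)^{1/3})$ and $q_1\nmid q$.
Here $q_1$ is the conductor of the exceptional character if there is one; otherwise take $q_1=N$.

Let $k=\lceil(\log\log N)^2\rceil$.
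The integer $Nq_1$ has $O(\log N)$ prime factors.
So we can choose $k$ distinct primes $p\equiv2\bmod3$ in $(p_0,(\log N)^2]$ that do not divide it.
Let $M$ be their product.
Then $\log M\ll(\log\log N)^3$ and $q_1\nmid9M^3$.
Choose $a_0\in\{1,2\}$ with $3\nmid N-a_0$.
By \eqref{eq:page}, there are $\gg N/(M^3\log N)$ primes $p\le N/2$ with
\[
p\equiv N\bmod M^3,\qquad p\equiv N-a_0\bmod9 .
\]
For each of them, $a=N-p$ is a multiple of $M^3$ in $[N/2,N]$, and $a\equiv a_0\bmod9$.
By Theorem~\ref{thm:progression}, with $N/2$ in place of $N$, the number of such integers $a$ outside $F_0(\ZZ_{\ge1}^3)$ is
\[
\ll2^{-k/4}(\log N)^C\frac N{M^3}=o\Bigl(\frac N{M^3\log N}\Bigr).
\]
So $N-p\in F_0(\ZZ_{\ge1}^3)$ for some prime $p$.

For the second assertion, fix $\ell\ne0$.
Choose $M$ as above, but coprime to $\ell q_1$, and choose $a_0\in\{1,2\}$ with $3\nmid\ell+a_0$.
There are $\gg N/(M^3\log N)$ primes $p\in[N+\ell,2N+\ell]$ with $p\equiv\ell\bmod M^3$ and $p\equiv\ell+a_0\bmod9$.
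The same comparison shows that $p-\ell\in F_0(\ZZ_{\ge1}^3)$ for one of them.
Now let $N\to\infty$.
\end{proof}

\end{document}
```

**Correction to the proof of Lemma 5.2(b).** Delete the sentences involving $\beta(l)$. The inequality $\beta(l)\le l^{-1/3}(l,c_1c_2)^{1/3}$ stated there is false in general, and the argument does not use it. The proof should read as follows.

By part (a), $\mathbf c$ has two nonzero coordinates, say $c_1$ and $c_2$. Write $n=qm$ as in Lemma 3.1, and write $\operatorname{cub}(m)=l_1l_2$ with $l_1\mid(c_1c_2)^\infty$ and $(l_2,c_1c_2)=1$. Lemma 3.1(c) gives $t_{\mathbf c}(q)\lessapprox q$. Applying Proposition 2.1(a) separately to the two corresponding coprime factors of $m$ gives $s_{\mathbf c}(m)\lessapprox l_1l_2^{2/3}$.

There are $\lessapprox 1$ pairs $(q,l_1)$, and at most $K/(ql_1l_2)$ values of $n$ for each triple $(q,l_1,l_2)$. Since $\sum l_2^{-1/3}\ll\log X$ over cube-full $l_2\ll Y$, it follows that $\sum_{n\le K}|t_{\mathbf c}(n)|\lessapprox K$.
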